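\documentclass[11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\davg}{\bar{d}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Draw}{\textsc{Draw}}
\newcommand{\Cover}{\textsc{Build-Cover}}
\newcommand{\Estimate}{\textsc{Estimate-Size}}

\title{Estimating maximum matching and vertex cover size\\ with $n^{1/2+o(1)}$ quantum queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the quantum query complexity of approximating the size of a maximum matching and the size of a minimum vertex cover. These are two of the central parameters in the theory of sublinear algorithms. For a graph on $n$ vertices given by adjacency lists, the classical complexity of a $(2+\eps)$-approximation is $\tilde\Theta(n)$.

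We give a quantum algorithm that approximates both parameters within a factor of $2+\eps$ using $n^{1/2+o(1)}$ queries, for every graph and every fixed $\eps>0$. When an additive error of $\eps n$ is allowed, it uses $(\davg+1)^{1/2+o(1)}$ adjacency-list queries, where $\davg$ is the average degree, or $n^{1/2+o(1)}$ adjacency-matrix queries. The exponent $1/2$ is optimal in all three bounds, for any constant approximation factor. The algorithm evaluates a new randomized covering process by nested quantum search.
\end{abstract}

\section{Introduction}

A matching in a graph $G$ is a set of disjoint edges, and a vertex cover is a set of vertices that meets every edge. Let $\mu(G)$ be the largest size of a matching and $\tau(G)$ the smallest size of a vertex cover. The endpoints of a maximal matching form a cover. Hence $\mu\le\tau\le2\mu$, and both parameters can be approximated within a factor of $2$ in linear time. Parnas and Ron~\cite{PR} asked how well one can do without reading the whole graph. The line of work that followed~\cite{NO,YYI,ORRR,KMNT} led to Behnezhad's $(2+\eps)$-approximation in time $\tO(n)$~\cite{Beh}, which is optimal for classical algorithms up to logarithmic factors.

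The classical lower bound of $\Omega(n)$ comes from unstructured search, and for quantum algorithms it drops to $\Omega(\sqrt n)$. The classical upper bound comes from a deep adaptive recursion, to which Grover's algorithm does not directly apply. This leaves the quantum complexity between $\sqrt n$ and $\tO(n)$. As far as we know, no bound of the form $n^{1-\Omega(1)}$ was available for general graphs, for any constant approximation factor. In this work we determine the quantum complexity up to a factor of $n^{o(1)}$.

\subsection{Our result}

Let $G$ be a simple graph on $n$ vertices. The algorithm may ask, in superposition, for the degree of a vertex and for the $i$-th entry of its adjacency list. For every fixed $\eps>0$ our algorithm outputs a number $X$ such that, with probability at least $2/3$,
\[
\tau(G)\;\le\;X\;\le\;(2+\eps)\,\mu(G).
\]
Thus $X$ is a $(2+\eps)$-approximation of $\tau(G)$, and $X/(2+\eps)$ is a $(2+\eps)$-approximation of $\mu(G)$. The number of queries is
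\[
n^{1/2+o(1)}.
\]
Nothing is assumed about the degrees or about the size of the optimum.

\subsection{Discussion of the result}

Table~\ref{tab} lists the result together with its variants.

\paragraph{Optimality.}
Every constant-factor approximation requires $\Omega(\sqrt n)$ quantum queries. This holds even if a small additive error $\eps n$ is allowed, and even if adjacency-list and adjacency-matrix queries may be mixed.

\paragraph{Additive error.}
Behnezhad~\cite{Beh} gives two further optimal classical algorithms, for approximation within a factor of $2$ and an additive error $\eps n$. They use $\tO(\davg+1)$ list queries and $\tO(n)$ matrix queries, respectively. We obtain an almost quadratic speedup over both.

\paragraph{Multiplicative error with matrix queries.}
In the matrix model a purely multiplicative approximation is expensive when $\mu$ is small. We show that its quantum complexity is $n^{1+o(1)}/\sqrt{\mu}$ for $\mu\ge1$. The algorithm does not need to know $\mu$.

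\paragraph{Running time.}
Given quantum random-access memory, the first three upper bounds in the table also hold for the running time, up to a factor of $\poly(\log n)$.

\paragraph{The lower-order terms.}
The $o(1)$ in the exponent is $O(\log\log\log n/\log\log n)$, and the dependence on $\eps$ is a factor of $2^{\poly(1/\eps)}$. We do not know whether $\tO(\sqrt n)\cdot\poly(1/\eps)$ queries suffice. We also leave open whether $o(n)$ quantum queries can give a ratio below $2$ for matching.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|ll|ll|}
\hline
Queries, guarantee & Classical~\cite{PR,Beh} & \multicolumn{2}{l|}{Quantum upper bound} & \multicolumn{2}{l|}{Quantum lower bound}\\
\hline\hline
List, $2+\eps$ & $\tilde\Theta(n)$ & $n^{1/2+o(1)}$ & Thm.~\ref{thm:main} & $\Omega(\sqrt n)$ & Claim~\ref{clm:lb1}\\
List, $(2,\eps n)$ & $\tilde\Theta(\davg+1)$ & $(\davg+1)^{1/2+o(1)}$ & Thm.~\ref{thm:add} & $\Omega(\sqrt{\davg})$ & Claim~\ref{clm:lb1}\\
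Matrix, $(2,\eps n)$ & $\tilde\Theta(n)$ & $n^{1/2+o(1)}$ & Thm.~\ref{thm:add} & $\Omega(\sqrt n)$ & Claim~\ref{clm:lb1}\\
Matrix, $2+\eps$ & $\Theta(n^2)$ worst case & $n^{1+o(1)}/\sqrt{\mu+1}$ & Thm.~\ref{thm:matrix} & $\Omega(n/\sqrt\mu)$ & Claim~\ref{clm:lb2}\\
\hline
\end{tabular}
\caption{Query complexity of estimating $\mu$ and $\tau$, for a small fixed $\eps$. The guarantee $(2,\eps n)$ means a factor of $2$ and an additive error of $\eps n$.}
\label{tab}
\end{table}

\subsection{The algorithm}

\paragraph{The difficulty.}
Suppose that all degrees are at most $\Delta$. We want to define a small vertex cover such that membership of a given vertex can be decided with about $\sqrt\Delta$ queries. A natural plan is to take a peeling process and emulate it at one vertex. The emulation samples a few neighbors and recursively computes their status in the previous round. One would then replace each loop over a sample by a quantum search.

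The trouble is that every level of the recursion has an overhead, and the overheads multiply. The usual peeling processes halve a degree threshold in each of $\log\Delta$ rounds, so even a constant overhead per level costs a power of $\Delta$. One can divide the threshold by a large $K$ instead, but then the approximation factor grows with $K$.

We therefore need a process with $(1+o(1))\log_K\Delta$ rounds, for a growing $K$, that still achieves the factor $2+\eps$. Each round must be computable from $K^{1+o(1)}$ evaluations of the previous one. The distributed lower bound of~\cite{KMW} limits such a $K$ to $\poly(\log\Delta)$. So we cannot afford $\log n$ samples per decision, and many decisions inside the recursion will be based on misleading samples.

\paragraph{The process.}
Every edge carries a \emph{bid}, initially $1/\Delta$, which is multiplied by $K$ in each round. A vertex whose bids sum to roughly $1/K$ or more is \emph{stuck}, and it divides its bids by $K$. A vertex enters the cover with probability proportional to the sum of its bids, and then its edges disappear. A vertex is unlikely to be stuck much more than $K$ times before it enters the cover. With $K\approx\sqrt{\log\Delta}$, stuck rounds are a negligible fraction of all rounds.

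The bids are never computed. Each vertex has a \emph{sampler}, which returns a neighbor with probability close to the bid of the connecting edge, and otherwise returns nothing. The sampler of the next round runs about $K$ copies of the current one, selects one successful copy, and only then checks the status of the selected neighbor. The order matters: the costs of selecting and of checking add rather than multiply. Both are searches over $K^{1+o(1)}$ items, so a round costs a factor of $K^{1/2+o(1)}$, and the total is $\Delta^{1/2+o(1)}$.

Sampling errors turn out to scale down all the probabilities at a vertex by one common factor. We show that the expectation of this factor stays close to $1$. We then compare the cover directly with a maximum matching through the Tutte--Berge formula. This avoids the loss of $3/2$ that passing through fractional matchings would incur.

\subsection{Related work}

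\paragraph{Classical estimation.}
Parnas and Ron~\cite{PR} estimated $\tau$ by simulating a distributed algorithm at sampled vertices. The algorithms of~\cite{NO,YYI,ORRR,Beh} simulate randomized greedy matching instead. Ratios below $2$ for matching are possible with $n^{1+\delta}$ queries~\cite{BRRS}. See~\cite{CR} for recent work on ratios close to $1$.

\paragraph{Quantum algorithms.}
Most quantum work concerns finding a matching, starting with Ambainis and \v{S}palek~\cite{AS}. A maximal matching can be found with $O(n\sqrt\mu)$ matrix queries~\cite{TM}, and finding a maximum matching takes $\tilde\Theta(n^{3/2})$ matrix queries~\cite{Tight}.

The only quantum algorithm for the estimation problem that we are aware of is an unrefereed entry in a report by Senge~\cite[Section~10.34.1]{Senge}. It computes a $(2,\eps n)$-approximation by simulating randomized greedy matching. It guesses that every queried pair is a non-edge and locates the wrong guesses by Grover search, in the manner of~\cite{LL}. We had access to the description of this method but not to its stated bound, so we compare with the method. It pays for every edge that the simulation meets, and on unbalanced complete bipartite graphs there are $\Omega(\davg)$ of these~\cite{Beh}. Its savings therefore come from sparsity. Our bounds hold at all densities and in the list model as well.

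\paragraph{Techniques that we use.}
The emulation of a peeling process by recursive sampling of neighbors is a technique of Eden, Levi and Ron~\cite{ELR}, who used it to test arboricity. Kapralov, Mitrovi\'c, Norouzi-Fard and Tardos~\cite{KMNT} used recursive sampling for a constant-factor approximation of matching. Multiplicative bids and the count of stuck rounds come from the deterministic distributed algorithm of Ben-Basat, Even, Kawarabayashi and Schwartzman~\cite{BEKS}, which follows~\cite{BCS}. Our rule for entering the cover is a parallel form of Pitt's randomized rule~\cite{Pitt}. Multiplying the success probability of a sampler by $K$ is a simple instance of a Bernoulli factory~\cite{NP}. The use of a large branching factor to absorb the overhead of recursive quantum search appears in~\cite{AA}. What is new here is the covering process defined through its own samplers, and its analysis.

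\subsection{Organization}
Section~\ref{sec:prel} fixes the model and states the tools. Section~\ref{sec:process} analyzes the covering process and involves no quantum computation. Section~\ref{sec:quantum} presents the quantum algorithm. Lower bounds are in Section~\ref{sec:lb}, and the variants are in Section~\ref{sec:var}.

\section{Preliminaries}\label{sec:prel}

Let $[k]=\{1,\dots,k\}$. Logarithms are to base $2$. The input is a simple graph $G=(V,E)$ with $V=[n]$. We write $d(v)$ for the degree of $v$ and $N(v)$ for its set of neighbors.

In the \emph{list model} one may query $d(v)$ and the $i$-th neighbor of $v$ in an arbitrary fixed order. The answer is $\bot$ if $i>d(v)$. In the \emph{matrix model} one may query whether a pair is an edge. A quantum query to a function $f$ is the unitary $|a,y\rangle\mapsto|a,y\oplus f(a)\rangle$. The following notion lets us treat both models at once.

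\begin{definition}
A \emph{$\Delta$-table} for $G$ is a function $\Gamma:V\times[\Delta]\to V\cup\{\bot\}$ such that, for every $v$, each neighbor of $v$ appears exactly once among $\Gamma(v,1),\dots,\Gamma(v,\Delta)$, and all other entries are $\bot$.
\end{definition}

The Tutte--Berge formula (see~\cite{LP}) states that every graph has a set $U\subseteq V$ with
\begin{equation}\label{eq:TB}
\mu(G)=|U|+\sum_{W}\left\lfloor |W|/2\right\rfloor,
\end{equation}
where $W$ ranges over the vertex sets of the connected components of $G-U$.

We use four standard facts about quantum queries.

\begin{fact}[Search~\cite{Grover,DH}]\label{fact:search}
Given a function $g$ on $[M]$, one can find the smallest $i$ with $g(i)\ne\bot$, or report that there is none, with $O(\sqrt M)$ queries and error probability at most $1/100$.
\end{fact}

\begin{fact}[Counting~\cite{BHMT}]\label{fact:count}
Given membership queries to a set $B\subseteq[n]$ and $\gamma\in(0,1]$, one can output a number in $[(1-\gamma)|B|,(1+\gamma)|B|]$ with probability at least $2/3$. The expected number of queries is $O(\gamma^{-1}\sqrt{n/(|B|+1)})$.
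\end{fact}

\begin{fact}[Subroutines~\cite{BBBV}]\label{fact:sub}
Suppose that a quantum circuit with $Q$ queries outputs $f(a)$ with probability at least $2/3$ for every argument $a$. Then a quantum query to $f$ can be implemented with error $\delta$ in norm using $O(Q\log(1/\delta))$ queries. Using this implementation for $q$ queries to $f$ changes the probability of any outcome by at most $2q\delta$.
\end{fact}

\begin{fact}[Lower bound for search~\cite{BBBV}]\label{fact:or}
Distinguishing the zero string in $\{0,1\}^M$ from the strings with exactly one $1$, with bounded error, requires $\Omega(\sqrt M)$ quantum queries.
\end{fact}

As usual, an error probability is reduced to $\delta$ by taking the majority or the median of $O(\log(1/\delta))$ runs.

\section{A randomized covering process}\label{sec:process}

Let $\Gamma$ be a $\Delta$-table for $G$. We assume that $\Delta\ge2$ and $1/\eps\ge128$ are powers of two, and put $L=\log\Delta$. Let $K$ be the least power of two that is at least $\max\{2,\sqrt L\}$. Define
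\begin{equation}\label{eq:params}
S=Kt/\eps^2,\qquad R=\lceil\log_K\Delta\rceil+3S+1,
\end{equation}
where $t$ is the least power of two for which
\begin{equation}\label{eq:t}
4R\,(2/3)^t\le\eps .
\end{equation}
Since $R$ is linear in $t$, such a $t$ exists and $t=O(\log(L/\eps))$.

The process \Cover\ runs for $R$ rounds. The set $A_r$ consists of the vertices that are \emph{active} at the start of round $r$, and $s_r(v)$ counts the earlier rounds in which $v$ was stuck. Every call to the sampler \Draw, including a recursive call, uses fresh coins. In contrast, the sets $A_r$ and the stuck vertices that \Draw\ refers to are those of the one global execution. They are never resampled.

\begin{algorithm}[htb]
\caption{\Cover$(\Gamma,\eps)$}
\begin{algorithmic}[1]
\STATE Set $A_0=V$ and $s_0(v)=0$ for all $v$.
\FOR{$r=0,\dots,R-1$, and for all $v\in A_r$ in parallel}
\STATE\label{st:stuck} Call $\Draw(v,r)$ $Kt$ times. If some call returns a vertex, then $v$ is \emph{stuck} in round $r$ and $s_{r+1}(v)=s_r(v)+1$. Otherwise $s_{r+1}(v)=s_r(v)$.
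\STATE\label{st:exit} With probability $\eps$, call $\Draw(v,r)$ once more. If it returns a vertex $u$, then $v$ \emph{exits through}~$u$.
\STATE If $v$ did not exit and $s_{r+1}(v)=S$, then $v$ is \emph{forced out}.
\STATE Put $v$ in $A_{r+1}$ if it neither exited nor was forced out.
\ENDFOR
\STATE Return $C=V\setminus A_R$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[htb]
\caption{$\Draw(v,r)$}
\begin{algorithmic}[1]
\STATE If $r=0$, return $\Gamma(v,i)$ for a uniformly random $i\in[\Delta]$.
\STATE If $v\notin A_r$, return $\bot$.
\STATE\label{st:select} If $v$ was stuck in round $r-1$, let $u$ be the outcome of one call to $\Draw(v,r-1)$. Otherwise, call $\Draw(v,r-1)$ $Kt$ times and choose $j\in[t]$ uniformly. Let $u$ be the $j$-th outcome that is not $\bot$, or $u=\bot$ if there are fewer than $j$ such outcomes.
\STATE\label{st:f1} If $u=\bot$ or $u\notin A_r$, return $\bot$.
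\STATE\label{st:f2} If $u$ was not stuck in round $r-1$, return $u$. If it was, return $u$ with probability $1/K$ and $\bot$ otherwise.
\end{algorithmic}
\end{algorithm}

Let $\F_r$ denote the history of all rounds before round $r$. Given $\F_r$, the calls made in round $r$ are independent. Let $p_r(v,u)$ be the probability, given $\F_r$, that a call to $\Draw(v,r)$ returns $u$, and let $P_r(v)=\sum_u p_r(v,u)$. Note that $p_r(v,u)=0$ unless $u$ and $v$ are adjacent and both lie in $A_r$.

For the analysis we define weights and \emph{bids} by
\[
w_r(v)=\begin{cases}K^{-s_r(v)}&\text{if }v\in A_r,\\0&\text{otherwise,}\end{cases}
\qquad\qquad
b_r(uv)=\frac{K^r\,w_r(u)\,w_r(v)}{\Delta}\quad\text{for }uv\in E.
\]
Bids are symmetric in the two endpoints, while the probabilities $p_r$ need not be. Our first goal is to show that the two are close on average.

Step~\ref{st:select} of \Draw\ is meant to multiply all probabilities by $K$. It falls short when more than $t$ calls succeed. For $P\in(0,1]$ and $B\sim\mathrm{Bin}(Kt,P)$, define the shortfall
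\[
\varphi(P)=\frac{\E[B]}{\E[\min\{B,t\}]}\ \ge 1,
\]
and set $\varphi(0)=1$. The next claim says that a vertex with a noticeable shortfall is almost always stuck.

\begin{claim}\label{clm:phi}
For every $P\in[0,1]$ we have $(1-P)^{Kt}\,(\varphi(P)-1)\le2(2/3)^t$.
\end{claim}

\begin{proof}
We may assume that $P>0$. Put $\nu=KtP=\E[B]$. First,
\[
\E[\min\{B,t\}]\ge\Pr[B\ge1]\ge1-e^{-\nu}\ge\frac{\nu}{1+\nu}.
\]
Second, with $B'\sim\mathrm{Bin}(Kt-1,P)$,
\[
\E[B]-\E[\min\{B,t\}]\le\E[B\cdot\mathbf 1_{B>t}]=\nu\Pr[B'\ge t]\le\nu\,(2/3)^t\,\E[(3/2)^{B'}]\le\nu\,(2/3)^te^{\nu/2}.
\]
Hence $\varphi(P)-1\le(1+\nu)e^{\nu/2}(2/3)^t$. The claim follows because $(1-P)^{Kt}\le e^{-\nu}$ and $1+\nu\le2e^{\nu/2}$.
\end{proof}

Define the \emph{distortion} of a vertex by $D_0(v)=1$ and
\[
D_{r+1}(v)=\begin{cases}\varphi(P_r(v))\,D_r(v)&\text{if $v\in A_r$ and $v$ is not stuck in round $r$,}\\ D_r(v)&\text{otherwise.}\end{cases}
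\]
Then $D_r(v)$ is determined by $\F_r$, and it is nondecreasing in $r$.

\begin{lemma}\label{lem:dist}
For every edge $uv$ and every $r\le R$ we have $p_r(v,u)=b_r(uv)/D_r(v)$. Furthermore, $\E[D_R(v)]\le1+\eps$ for every $v$.
\end{lemma}

\begin{proof}
We prove the identity by induction on $r$. For $r=0$ both sides equal $1/\Delta$. Consider round $r+1$. If $u$ or $v$ is not in $A_{r+1}$, then both sides are zero, so assume that both are in $A_{r+1}$.

Suppose that $v$ was stuck in round $r$. Then Step~\ref{st:select} of $\Draw(v,r+1)$ selects $u$ with probability $p_r(v,u)$.

Suppose that $v$ was not stuck, and let $P=P_r(v)$. If $P=0$, then nothing is selected. Otherwise, the number $B$ of successful calls has distribution $\mathrm{Bin}(Kt,P)$. Given which calls succeed, each successful call returns $u$ with probability $p_r(v,u)/P$. So $u$ is selected with probability
\[
\frac{\E[\min\{B,t\}]}{t}\cdot\frac{p_r(v,u)}{P}=\frac{K}{\varphi(P)}\,p_r(v,u).
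\]

In all cases $u$ is selected with probability
\[
p_r(v,u)\cdot K\cdot\frac{w_{r+1}(v)}{w_r(v)}\cdot\frac{D_r(v)}{D_{r+1}(v)}.
\]
Steps~\ref{st:f1} and~\ref{st:f2} then keep $u$ with probability $w_{r+1}(u)/w_r(u)$. By the induction hypothesis, the product of these two probabilities is $b_{r+1}(uv)/D_{r+1}(v)$.

For the second statement, a vertex $v\in A_r$ is not stuck with conditional probability $(1-P_r(v))^{Kt}$. By Claim~\ref{clm:phi} and~\eqref{eq:t},
\[
\E[D_{r+1}(v)\mid\F_r]\le\bigl(1+2(2/3)^t\bigr)D_r(v)\le\Bigl(1+\frac{\eps}{2R}\Bigr)D_r(v).
\]
This also holds when $v\notin A_r$. Hence $\E[D_R(v)]\le e^{\eps/2}\le1+\eps$.
\end{proof}

A vertex can exit only once. This bounds the total of the bids around it.

\begin{lemma}\label{lem:load}
For every vertex $u$,
\[
\eps\cdot\E\Bigl[\sum_{r=0}^{R-1}\sum_{v\in N(u)}b_r(uv)\Bigr]\le1+\eps .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dist}, $\sum_{v\in N(u)}b_r(uv)=D_r(u)P_r(u)$. Let $\chi_r$ indicate that $u$ exits in round $r$, so that $\E[\chi_r\mid\F_r]=\eps P_r(u)$. Since $D_r(u)$ is determined by $\F_r$, the left-hand side equals $\E[\sum_rD_r(u)\chi_r]$. At most one $\chi_r$ is nonzero and $D_r(u)\le D_R(u)$. So this expectation is at most $\E[D_R(u)]\le1+\eps$.
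\end{proof}

The last two lemmas of this section show that $C$ is small and that it covers almost all edges.

\begin{lemma}\label{lem:small}
$\E[|C|]\le(2+6\eps)\,\mu(G)$.
\end{lemma}

\begin{proof}
Let $Z$ be the number of vertices that exit, and let $U$ be a set as in~\eqref{eq:TB}. If $v$ exits through $u$, then $uv$ is an edge. Hence $v\in U$, or $u\in U$, or both lie in the same component of $G-U$.

There are at most $|U|$ exits of the first kind. Given $\F_r$, a vertex $v$ exits through $u$ in round $r$ with probability $\eps p_r(v,u)\le\eps b_r(uv)$. By Lemma~\ref{lem:load}, the expected number of exits of the second kind is at most $(1+\eps)|U|$.

For the third kind, fix a component $W$ with $|W|\ge2$. Let $Z_W$ be the number of vertices of $W$ that exit through a vertex of $W$. We claim that
\begin{equation}\label{eq:all}
\Pr[Z_W=|W|]\le\eps|W|.
\end{equation}
Whenever $|W\cap A_r|\ge2$, let $v_r$ and $v'_r$ be the two smallest vertices of $W\cap A_r$. They are determined by $\F_r$. Suppose that $Z_W=|W|$, and let $r$ be the last round in which a vertex of $W$ exits. That vertex exits through another vertex of $W\cap A_r$, so $v_r$ and $v'_r$ are defined. By the choice of $r$, both of them exit in round $r$. For each fixed $r$, given $\F_r$, these two exits are independent events, and the second has probability at most $\eps$. Therefore
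\[
\Pr[Z_W=|W|]\le\eps\sum_r\Pr[\text{$v_r$ is defined and exits in round $r$}]\le\eps|W|,
\]
since every vertex exits at most once. This proves~\eqref{eq:all}. Using $|W|-1\le2\lfloor|W|/2\rfloor$ and $|W|\le3\lfloor|W|/2\rfloor$, we get
\[
\E[Z_W]\le|W|-1+\eps|W|\le(2+3\eps)\lfloor|W|/2\rfloor .
\]
Summing over the three kinds and applying~\eqref{eq:TB} gives $\E[Z]\le(2+3\eps)\mu(G)$.

We turn to the vertices that are forced out. Given $\F_r$, a vertex $v$ is stuck in round $r$ with probability at most $KtP_r(v)$, and it exits in that round with probability exactly $\eps P_r(v)$. So the expected number of rounds in which $v$ is stuck is at most $(Kt/\eps)\Pr[v\text{ exits}]$. By Markov's inequality and $S=Kt/\eps^2$, the probability that $v$ is forced out is at most $\eps\Pr[v\text{ exits}]$. Altogether,
\[
\E[|C|]\le(1+\eps)\E[Z]\le(1+\eps)(2+3\eps)\mu(G)\le(2+6\eps)\mu(G).\qedhere
\]
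\end{proof}

\begin{lemma}\label{lem:cover}
Let $Y$ be the number of edges with no endpoint in $C$. Then $\E[Y]\le\eps^3\tau(G)$, and always $|C|\ge\tau(G)-Y$.
\end{lemma}

\begin{proof}
Adding to $C$ one endpoint of each uncovered edge gives a vertex cover. This proves the second statement.

If $uv$ is uncovered, then $u,v\in A_{R-1}$ and both counters are below $S$. By~\eqref{eq:params},
\[
b_{R-1}(uv)\ge K^{R-1-2S}/\Delta\ge K^S.
\]
Summing Lemma~\ref{lem:load} over a minimum vertex cover gives $\eps\,\E[\sum_{e\in E}b_{R-1}(e)]\le2\tau(G)$. Hence $\E[Y]\le2\tau(G)/(\eps K^S)$. Finally, $K^S\ge4^{1/\eps^2}\ge2/\eps^4$.
\end{proof}

\section{The quantum algorithm}\label{sec:quantum}

We first show how to decide membership in $C$. We then estimate $|C|$ by quantum counting, after removing the vertices of large degree.

\subsection{Deciding whether a vertex is in the cover}

To use the process inside a quantum search, we fix its coins in advance. Give every potential call to \Draw\ a \emph{label}. A call made by \Cover\ is labeled by its vertex, its round, and its index among the $Kt+1$ calls of Steps~\ref{st:stuck} and~\ref{st:exit}. A recursive call is labeled by the label of its parent followed by its index in $[Kt]$.

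A \emph{seed} $\omega$ is a bit string that specifies the coins used under every label, as well as the coins of Step~\ref{st:exit}. A uniformly random seed yields exactly the process of Section~\ref{sec:process}. Once $\omega$ is fixed, the outcome of every call and the set $C=C(\omega)$ are determined by $\Gamma$. Reading $\omega$ costs no queries.

\begin{lemma}\label{lem:local}
For every seed $\omega$ there is a quantum circuit that, given $v$, decides with probability at least $2/3$ whether $v\in C(\omega)$. The number of its queries to $\Gamma$ is at most
\[
Q(\Delta)=2^{\poly(1/\eps)}\cdot\Delta^{1/2+o(1)},
\]
where the $o(1)$ term is $O(\log\log\log\Delta/\log\log\Delta)$.
\end{lemma}

\begin{proof}
The \emph{status} of $v$ at time $r$ records whether $v\in A_r$. If so, it also records $s_r(v)$ and whether $v$ was stuck in round $r-1$. Let $f_r$ be the function that maps a vertex to its status at time $r$, and maps the label of a call $\Draw(\cdot,r)$ to the outcome of that call. Let $Q_r$ be the number of queries to $\Gamma$ needed to compute $f_r$ with probability at least $2/3$. Then $Q_0\le1$, and $f_R$ determines $C(\omega)$.

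We show how to compute $f_{r+1}$ from exact queries to $f_r$.
\begin{itemize}
\item \emph{The status of $v$ at time $r+1$.} Query the status of $v$ at time $r$. If $v$ is active, apply Fact~\ref{fact:search} to the $Kt$ calls of Step~\ref{st:stuck} of \Cover, and query the call of Step~\ref{st:exit}. This takes $O(\sqrt{Kt})$ queries, with error probability at most $1/100$.
\item \emph{The outcome of a call $\Draw(v,r+1)$.} Compute the status of $v$ at time $r+1$ as above. If $v$ is active and was stuck, then one query gives the selected vertex $u$. If $v$ is active and was not stuck, find the first $j\le t$ successful recursive calls one after another by Fact~\ref{fact:search}, reducing the error of each search to $1/(100t)$. This gives $u$ with $O(t\log t\cdot\sqrt{Kt})$ queries. Finally, if $u\ne\bot$, compute the status of $u$ at time $r+1$. Together with the seed, it determines the outcome.
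\end{itemize}
Thus $f_{r+1}$ can be computed with $q=O(t^2\sqrt K)$ queries to $f_r$ and error probability at most $3/100$. By deferring measurements we may take this computation to be a unitary circuit.

Apply Fact~\ref{fact:sub} with $\delta=1/(100q)$. The total error stays below $1/3$, so $Q_{r+1}=O(q\log q)\cdot Q_r$. By~\eqref{eq:t} we have $(3/2)^t\ge R\ge K$, and hence $\log q=O(t)$. Therefore, for an absolute constant $c$,
\begin{equation}\label{eq:rec}
Q_R\le\bigl(c\,t^3\sqrt K\bigr)^R .
\end{equation}
Since $R\le L/\log K+3S+2$, the logarithm of the right-hand side is at most
\[
\frac L2+O\Bigl(\frac{L\log t}{\log K}+S\log(Kt)\Bigr).
\]
If $L\ge\eps^{-8}$, then $t=O(\log L)$, $\log K=\Theta(\log L)$ and $S=O(L^{3/4}\log L)$. The error term is then $O(L\log\log L/\log L)$. If $L<\eps^{-8}$, then the whole expression is $\poly(1/\eps)$.
\end{proof}

\subsection{The algorithm for estimating $\mu$ and $\tau$}

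For a threshold $\theta$, let $H_\theta$ be the set of vertices of degree greater than $\theta$. Let $G_\theta$ be the graph on $V$ obtained by deleting all edges that touch $H_\theta$. A query to a $\theta$-table for $G_\theta$ can be answered with $O(1)$ list queries to $G$. Namely, the entry $(v,i)$ is the $i$-th neighbor $u$ of $v$ if $u$ exists and $d(u),d(v)\le\theta$, and it is $\bot$ otherwise.

The following observation is the matching analogue of the familiar high-degree rule for vertex cover~\cite{BG}.

\begin{claim}\label{clm:high}
If every vertex of a set $H$ has degree greater than $2\mu(G)$, then $\mu(G-H)=\mu(G)-|H|$.
\end{claim}

\begin{proof}
Let $v\in H$. If $G-v$ had a matching of size $\mu(G)$, then $v$ would have an unmatched neighbor, and $G$ would have a larger matching. So $\mu(G-v)=\mu(G)-1$. In $G-v$ the other vertices of $H$ have degree greater than $2\mu(G)-1>2\mu(G-v)$, and the claim follows by induction on $|H|$.
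\end{proof}

In the algorithm below, each estimate uses Fact~\ref{fact:count}. It is amplified so that, in each of Steps~\ref{st:delta} and~\ref{st:count}, all estimates are correct with probability at least $99/100$.

\begin{algorithm}[htb]
\caption{\Estimate$(G,\eps)$}
\begin{algorithmic}[1]
\STATE\label{st:delta} For $\theta=2,4,8,\dots$, estimate $|H_\theta|$ with relative error $1/2$. Stop once the estimate is at most $\eps\theta$ or $\theta\ge n$. Let $\Delta$ be the last value of $\theta$, and set $H=H_\Delta$ and $G'=G_\Delta$.
\STATE\label{st:seeds} Choose $k=5/\eps$ independent uniform seeds $\omega_1,\dots,\omega_k$. Let $C_i=C(\omega_i)$ be the set that \Cover\ defines on the $\Delta$-table for $G'$.
\STATE\label{st:count} For each $i\in[k]$, compute an estimate $X_i$ of $|H\cup C_i|$ with relative error $\eps$. Answer the membership queries by Lemma~\ref{lem:local} and Fact~\ref{fact:sub}.
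\STATE\label{st:out} Return $X=(1-\eps)^{-2}\min_iX_i$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$ there is a quantum algorithm in the list model that makes $n^{1/2+o(1)}$ queries and, with probability at least $2/3$, outputs a number $X$ with
\[
\tau(G)\le X\le(2+\eps)\,\mu(G).
\]
\end{theorem}

\begin{proof}
We show that \Estimate\ achieves the factor $2+O(\eps)$. The theorem follows by rescaling $\eps$. Write $\mu,\tau$ for the parameters of $G$ and $\mu',\tau'$ for those of $G'$. For now, assume that the membership queries in Step~\ref{st:count} are answered exactly.

\emph{The threshold.} Suppose that all estimates in Step~\ref{st:delta} are correct. If $\theta\ge2\mu/\eps$, then $|H_\theta|\le\mu$ by Claim~\ref{clm:high}, so the estimate is at most $\eps\theta$. If $\theta\ge n$, then the estimate is $0$. Hence
\begin{equation}\label{eq:delta}
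\Delta\le\max\{2,4\mu/\eps\}\qquad\text{and}\qquad|H|\le2\eps\Delta .
\end{equation}
If $\Delta\ge2\mu$, then $|H|+\mu'=\mu$ by Claim~\ref{clm:high}. If $\Delta<2\mu$, then $|H|\le4\eps\mu$ by~\eqref{eq:delta}. In both cases,
\begin{equation}\label{eq:red}
|H|+\mu'\le(1+4\eps)\mu\qquad\text{and}\qquad|H|+\tau'\ge\tau .
\end{equation}
The second inequality holds because $H$ together with a cover of $G'$ covers $G$.

\emph{The seeds.} The vertices of $H$ are isolated in $G'$, so they never enter $C_i$. Thus $|H\cup C_i|=|H|+|C_i|$. By Lemma~\ref{lem:cover} and Markov's inequality, each $C_i$ has size at least $(1-\eps)\tau'$ except with probability $\eps^2$. So, except with probability $k\eps^2\le1/25$,
\begin{equation}\label{eq:low}
|H\cup C_i|\ge(1-\eps)\tau\qquad\text{for all }i .
\end{equation}
By Lemma~\ref{lem:small} and Markov's inequality, each $|C_i|$ exceeds $(1+\eps)(2+6\eps)\mu'$ with probability at most $1/(1+\eps)$. So, except with probability $(1+\eps)^{-k}\le1/32$, some $i$ satisfies
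\begin{equation}\label{eq:up}
|H\cup C_i|\le|H|+(2+9\eps)\mu'\le(2+9\eps)(1+4\eps)\mu .
\end{equation}
If the estimates in Step~\ref{st:count} are also correct, then~\eqref{eq:low} and~\eqref{eq:up} give $\tau\le X\le(2+O(\eps))\mu$.

\emph{The number of queries.} Step~\ref{st:delta} makes $\tO(\sqrt n)$ degree queries in expectation. Given~\eqref{eq:low} and $\tau\ge\mu$, Step~\ref{st:count} makes $O(\sqrt{n/(\mu+1)})$ membership queries in expectation, for fixed $\eps$. Except with probability $2/100$, neither count exceeds $100$ times its expectation.

We now implement each membership query with error $n^{-c'}$, for a sufficiently large constant $c'$. By Fact~\ref{fact:sub}, this costs $O(Q(\Delta)\log n)$ queries each. It changes by at most $1/100$ the probability that the algorithm succeeds within the above number of membership queries. By~\eqref{eq:delta} and Lemma~\ref{lem:local}, the total number of queries is then
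\[
\tO(\sqrt n)+O\Bigl(\sqrt{\frac{n}{\mu+1}}\cdot Q(\Delta)\log n\Bigr)
\;\le\;\tO(\sqrt n)\cdot(\mu+2)^{o(1)}\;\le\;n^{1/2+o(1)}.
\]
We abort the algorithm if it exceeds the last bound. The failure probabilities listed above sum to less than $1/3$.
\end{proof}

\section{Lower bounds}\label{sec:lb}

Both lower bounds are reductions from search. They are quantum versions of the classical arguments in~\cite{PR,Beh}.

\begin{claim}\label{clm:lb1}
Let $\alpha\ge1$ and $\eps\le1/(16\alpha)$, and let $d$ be an integer with $1\le d\le n/(16\alpha^2)$. Suppose that a quantum algorithm with list and matrix queries outputs, with probability at least $2/3$, a number in $[\mu/\alpha-\eps n,\ \alpha\mu+\eps n]$. Then it makes $\Omega(\sqrt d)$ queries on some $n$-vertex graph with average degree in $[d/2,2d]$. The same holds with $\tau$ in place of $\mu$.
\end{claim}

\begin{proof}
Let $M=\lfloor(n-d)/2\rfloor$, so that $M\ge n/4\ge d$. For $z\in\{0,1\}^d$ we define a graph $G_z$. Its vertices are $a_1,\dots,a_d$, the set $W=\mathbb Z_M\times\{0,1\}$, and possibly one isolated vertex. For each $i\in[d]$:
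\begin{itemize}
\item If $z_i=0$, join $a_i$ to all of $W$.
\item If $z_i=1$, leave $a_i$ isolated, and join $(x,0)$ to $(x+i,1)$ for every $x\in\mathbb Z_M$.
\end{itemize}
Each index $i$ gives every vertex of $W$ exactly one neighbor, which we place $i$-th in its list. The graph is simple, and its average degree lies in $[d/2,2d]$. The answer to any degree, neighbor or pair query depends on at most one bit of $z$, whose position is determined by the query. So a quantum query to $G_z$ can be simulated with two queries to $z$.

If $z=0$, then $\mu\le\tau\le d$, and a correct output is at most $n/(8\alpha)$. If $z\ne0$, then $\tau\ge\mu\ge M$, and a correct output is at least $3n/(16\alpha)$. The claim follows from Fact~\ref{fact:or}.
\end{proof}

Taking $d=\Theta(n)$ gives the lower bound $\Omega(\sqrt n)$ in both models.

\begin{claim}\label{clm:lb2}
Let $1\le k\le n/2$. Suppose that a quantum algorithm in the matrix model approximates $\mu$ or $\tau$ within some finite multiplicative factor, with probability at least $2/3$. Suppose also that on every graph with $\mu=k$, with probability at least $2/3$, it gives a correct answer within $q$ queries. Then $q=\Omega(n/\sqrt k)$.
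\end{claim}

\begin{proof}
Let $M=\lfloor n/2\rfloor$. The graph $K_{M,M}$ is a union of $M$ edge-disjoint perfect matchings. So it contains $M\lfloor M/k\rfloor=\Omega(n^2/k)$ edge-disjoint matchings of size $k$. Assign a bit to each of them, and include a matching in the graph if its bit is $1$. Run the algorithm for $q$ queries, and accept if it has output a positive number. This distinguishes the zero string from the strings with exactly one $1$, and Fact~\ref{fact:or} applies.
\end{proof}

\section{Variations}\label{sec:var}

\subsection{The matrix model}

Let $\Delta\in[n,2n]$ be a power of two. Define $\Gamma(v,i)=i$ if $i\le n$ and $vi\in E$, and $\Gamma(v,i)=\bot$ otherwise. This is a $\Delta$-table for $G$, and each entry costs one matrix query.

\begin{theorem}\label{thm:matrix}
For every fixed $\eps>0$ there is a quantum algorithm in the matrix model that, with probability at least $2/3$, makes at most $n^{1+o(1)}/\sqrt{\mu(G)+1}$ queries and outputs a number $X$ with $\tau(G)\le X\le(2+\eps)\mu(G)$.
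\end{theorem}

\begin{proof}
Run Steps~\ref{st:seeds}--\ref{st:out} of \Estimate\ on this table, with $H=\emptyset$ and $G'=G$. Then~\eqref{eq:red} holds trivially, and the proof of Theorem~\ref{thm:main} gives the approximation guarantee. The number of queries is $O(\sqrt{n/(\mu+1)}\cdot Q(\Delta)\log n)$, and $Q(\Delta)=n^{1/2+o(1)}$.
\end{proof}

\subsection{Additive error}

\begin{theorem}\label{thm:add}
For every fixed $\eps>0$, a number $X$ with $\tau(G)\le X\le2\mu(G)+\eps n$ can be computed with probability at least $2/3$ by a quantum algorithm that makes
\begin{enumerate}
\item $n^{1/2+o(1)}$ queries in the matrix model, or
\item $(\davg+1)^{1/2+o(1)}$ queries in expectation in the list model, without knowing $\davg$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the matrix model use the table above, with $H=\emptyset$ and $G'=G$.

In the list model, sample $5/\eps$ uniform vertices. Let $\Delta\ge2$ be the least power of two that bounds their degrees, and set $H=H_\Delta$ and $G'=G_\Delta$. Then $\E[\Delta]\le2+10\davg/\eps$. If $|H|>\eps n$, then the sample has missed the $\lceil\eps n\rceil$ vertices of largest degree. This has probability at most $e^{-5}$, so we may assume that $|H|\le\eps n$.

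Let $x=|H|+\E_\omega[|C(\omega)|]$, where $C(\omega)$ is defined on $G'$. By Lemmas~\ref{lem:small} and~\ref{lem:cover},
\[
\tau-\eps n\le(1-\eps)\tau\le x\le\eps n+(2+6\eps)\mu\le2\mu+4\eps n .
\]
The ratio $x/n$ is the probability that $v\in H\cup C(\omega)$, for a uniform vertex $v$ and a uniform seed $\omega$. Sample $O(1/\eps^2)$ independent pairs $(v,\omega)$ and decide each by Lemma~\ref{lem:local}, with the error reduced so that all decisions are correct with probability $99/100$. By Hoeffding's inequality, this estimates $x$ within $\eps n$ with probability at least $9/10$. Adding $2\eps n$ to the estimate gives $\tau\le X\le2\mu+7\eps n$, and we rescale $\eps$.

For fixed $\eps$ the number of queries is $O(Q(\Delta))$. This proves the first item. For the second, note that $Q(\Delta)=O(\Delta^{1/2+\delta})$ for every fixed $\delta\in(0,1/2)$. By Jensen's inequality, $\E[Q(\Delta)]=O((\davg+1)^{1/2+\delta})$ for every such $\delta$.
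\end{proof}

\subsection{Running time}

A seed is too long to be written down in sublinear time. Apers and de~Wolf~\cite[Section~3.2]{AW} prove the following. A quantum algorithm with running time $T$ that queries a uniformly random string can be simulated without that string in time $\tO(T)$, using a quantum random-access memory of $\tO(T)$ bits.

\begin{claim}
Given quantum random-access memory, the algorithms of Theorems~\ref{thm:main} and~\ref{thm:add} can be implemented in time at most $\poly(\log n)$ times their stated query bounds.
\end{claim}

\begin{proof}
For fixed $\eps$, a label has $O(\log n+R\log(Kt))=O(\log n)$ bits. So the seeds form a random string of length $\poly(n)$. Suppose first that this string can be queried at unit cost.

In the proof of Lemma~\ref{lem:local}, each use of the circuit for $f_r$ is accompanied by $\poly(\log n)$ gates and reads of the seed. These implement the search steps, the computation of labels, and the majority votes. Hence the time $T_r$ needed to compute $f_r$ satisfies
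\[
T_{r+1}\le c\,t^3\sqrt K\,\bigl(T_r+\poly(\log n)\bigr).
\]
So $T_R$ exceeds the bound in~\eqref{eq:rec} by a factor of at most $\poly(\log n)$. Quantum counting also uses $\poly(\log n)$ gates per query. Once $\Delta$ is fixed, a bound on the remaining running time is known, and the simulation of~\cite{AW} removes the random string.
\end{proof}

\end{document}
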